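\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\grad}{\nabla}
\newcommand{\prt}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[2D Boussinesq without decay]{Global well-posedness of the 2D Boussinesq equations without decay at infinity}
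\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the 2D Boussinesq equations, with viscosity alone or with thermal diffusion alone, have a global solution for every bounded perturbation of every Lipschitz stratification of the plane, the initial vorticity being bounded if there is no viscosity. The solution is unique up to a change of frame. We also allow power growth at infinity, and for bounded data we determine exactly when the velocity stays bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

\noindent Chae \cite{Chae} proved that smooth, decaying solutions to the 2D Boussinesq equations,
\begin{equation}\label{e:B}
\begin{cases}
\prt_t u+u\cdot\grad u+\grad p=\nu\Delta u+\theta e_2,\qquad \dv u=0,\\
\prt_t\theta+u\cdot\grad\theta=\kappa\Delta\theta,
\end{cases}
\end{equation}
exist for all time as soon as one of $\nu,\kappa\ge0$ is positive. (Hou and Li \cite{HL} independently treated $\nu>0$. The question had been raised by Moffatt \cite{Moffatt}.) We prove the corresponding result for a fluid that fills the plane and is disturbed everywhere, with neither decay nor periodicity. This is the natural setting for a Rayleigh--Taylor interface of infinite extent, or for convection driven by a uniform temperature gradient.

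Two difficulties arise that are absent for the Euler and Navier--Stokes equations. First, a bounded temperature can make the velocity unbounded instantly. Second, the vorticity $\omega:=\prt_1u_2-\prt_2u_1$ has the source $\prt_1\theta$. In a stratified fluid, stirring over a distance $R$ produces local temperature contrasts of size $R$. These generate vorticity, which speeds up the stirring, and there is an infinite supply of energy to draw on. We control this feedback by local energy estimates in moving frames, combined with the identity
\begin{equation}\label{e:Split}
u=\vp_\ell*u+k_\ell*\omega,\qquad k_\ell:=K-\vp_\ell*K,
\end{equation}
which holds for every divergence-free $u$ and every $\ell>0$. Here $K(x)=x^\perp/(2\pi|x|^2)$, $x^\perp=(-x_2,x_1)$, and $\vp_\ell(x)=\ell^{-2}\vp(x/\ell)$. The function $\vp\ge0$ is fixed throughout: it is smooth, radial, supported in $B_2$, positive and constant on $B_1$, and has integral $1$. We write $B_r$ for the ball of radius $r$ about the origin.

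To state our results we need a translation-invariant way of measuring growth, and a notion of solution.

\begin{definition}[Increments]\label{D:Inc}
For a locally integrable $f$ on $\R^2$, $r>0$, and $a\in[0,1]$, let
\[
\osc_rf:=\sup_{|z|\le r}\norm{f(\cdot+z)-f}_{L^\infty},\qquad
\norm{f}_a:=\sup_{r\ge1}\frac{\osc_rf}{r^a},
\]
and let $\norm{f}_{a,h}:=\sup_{s\in\R}(1+|s|)^{-a}\norm{f(\cdot+se_1)-f}_{L^\infty}$, which involves horizontal increments only.
\end{definition}

\begin{definition}[Admissible data]\label{D:Data}
Let $\alpha\in[0,1)$ and $\gamma\in[0,1]$. We call $(u^0,\theta^0)$ \emph{admissible} if $\dv u^0=0$,
\[
\norm{u^0}_\alpha+\norm{\theta^0}_\gamma+\norm{\theta^0}_{\alpha,h}<\infty,
\]
and one of the following holds:
\begin{enumerate}
\item[(V)] $\nu>0$, $\kappa\ge0$, and $\alpha+\gamma\le1$;
\item[(D)] $\nu=0$, $\kappa>0$, $\omega^0:=\curl u^0\in L^\infty$, and either $\alpha+2\gamma\le1$ or $\alpha=0$.
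\end{enumerate}
\end{definition}

\begin{definition}[Solution]\label{D:Sol}
A pair $(u,\theta)\in L^\infty_{loc}([0,T]\times\R^2)$ is a \emph{solution} on $[0,T]$ with data $(u^0,\theta^0)$ if:
\begin{enumerate}
\item $\dv u=0$ and $u\in L^2(0,T;H^1_{loc})$;
\item $\esssup_{t\le T}(\norm{u(t)}_a+\norm{\theta(t)}_1)<\infty$ for some $a<1$;
\item \eqref{e:B} and the initial conditions hold weakly, the first equation being tested against divergence-free fields in $C_c^\infty([0,T)\times\R^2)$.
\end{enumerate}
The solution is \emph{normalized} if $(\vp*u)(t,0)=0$ for almost every $t$. A \emph{change of frame} is the map
\begin{equation}\label{e:Frame}
(u,\theta)\mapsto\big(u(t,x+\xi(t))-\xi'(t),\ \theta(t,x+\xi(t))\big)
\end{equation}
associated with a Lipschitz path $\xi$.
\end{definition}

Our main results are Theorems~\ref{T:Existence}, \ref{T:Uniqueness}, and \ref{T:Bounded}.

\begin{theorem}\label{T:Existence}
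For all admissible data there is a normalized solution on $[0,\infty)$. For every $T>0$ and $a\in(\alpha,1)$, the following are bounded on $(0,T]$: the seminorms $\norm{u(t)}_a$ and $\norm{\theta(t)}_\gamma$; the quantity $\sqrt t\,\norm{\grad u(t)}_{L^\infty}$ if $\nu>0$; the norm $\norm{\omega(t)}_{L^\infty}$ if $\nu=0$; and $\sqrt t\,\norm{\grad\theta(t)}_{L^\infty}$ if $\kappa>0$.
\end{theorem}

\begin{theorem}\label{T:Uniqueness}
For admissible data there is only one normalized solution on $[0,T]$. Every other solution with the same data comes from it by a change of frame with $\xi(0)=0$.
\end{theorem}

\begin{cor}\label{C:Main}
Let $\nu+\kappa>0$ and $\dv u^0=0$, and suppose that $\omega^0$ is bounded if $\nu=0$. In each of the following cases \eqref{e:B} has a global solution, unique up to a change of frame:
\begin{enumerate}
\item $\theta^0=\Theta(x_2)+\vartheta^0$, where $\Theta$ is Lipschitz and $u^0,\vartheta^0\in L^\infty(\R^2)$;
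\item $\norm{u^0}_\alpha+\norm{\theta^0}_\alpha<\infty$, with $\alpha=1/2$ if $\nu>0$ and $\alpha=1/3$ if $\nu=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $(\alpha,\gamma)=(0,1)$ in the first case and $\gamma=\alpha$ in the second.
\end{proof}

There is no smallness assumption here and no sign condition on $\Theta'$. In particular, all bounded data are covered. Even for these we must let the velocity grow, as the next theorem shows. Let $g_r:=\Delta^{-1}(\vp_r-\vp_{2r})$, where $\Delta^{-1}$ is convolution with $(2\pi)^{-1}\log|x|$. By Newton's theorem $g_r$ is supported in $B_{4r}$, and $g_r=g_1(\cdot/r)$. For bounded $\theta^0$, put
\begin{equation}\label{e:V}
b_r:=(\grad^\perp\prt_1g_r)*\theta^0,\qquad V(y):=\sum_{j\ge0}\big(b_{2^j}(y)-b_{2^j}(0)\big).
\end{equation}
The series converges because $\norm{\grad b_r}_{L^\infty}\le C/r$. Up to a constant, $V$ is $\vp*\PP(\theta^0e_2)$, where $\PP$ is the Leray projector.

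\begin{theorem}\label{T:Bounded}
Let $(u^0,\theta^0)$ be admissible and bounded, let $(u,\theta)$ be the normalized solution, and let $t>0$. Then $u(t)$ is bounded if and only if $V$ is bounded.
\end{theorem}

The two examples in the next corollary are worked out in Appendix~\ref{S:Examples}.

\begin{cor}\label{C:Examples}
Let $(u^0,\theta^0)$ be admissible and bounded. If $\theta^0$ depends only on $x_2$ outside of a horizontal strip, as for a Rayleigh--Taylor interface, then the velocity is bounded at all times. If $\theta^0=\sgn(x_1x_2)$, then there is no solution with bounded velocity on any time interval.
\end{cor}

The exponents in Definition~\ref{D:Data} come about as follows. Suppose that relative displacements in the fluid have so far been at most $R$. A ball of radius $R$ then holds kinetic energy at most $R^{2+2\alpha}$ and temperature contrasts at most $R^\gamma$. Up to logarithms, these contrasts generate vorticity of size at most $R^\gamma$ if $\nu>0$, and $R^{2\gamma}$ if $\nu=0$. The best choice of $\ell$ in \eqref{e:Split} bounds relative speeds by $R^{(1+\alpha+\gamma)/2}$ and $R^{(1+\alpha+2\gamma)/2}$, respectively. We need this to be $O(R\log R)$, since $R'=CR\log R$ has global solutions. Bounded perturbations of a linear stratification are thus exactly borderline when $\nu>0$. When $\nu=0$ they lie beyond this count, and we reach them by using the thermal dissipation to bound the local enstrophy. We do not know whether the conditions on $\alpha$ and $\gamma$ are sharp.

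Non-decaying data for \eqref{e:B} were studied by Sawada and Taniuchi \cite{ST} and Taniuchi \cite{Tan} when $\nu$ and $\kappa$ are both positive. For $\nu=0$, the global result of Hmidi and Keraani \cite{HK} includes bounded data with $u^0\in B^1_{\infty,1}$, under an additional condition on $\theta^0$. These works construct solutions with bounded velocity, so by Theorem~\ref{T:Bounded} some restriction on $\theta^0$ is unavoidable in them. Danchin and Paicu treat finite-energy data for $\kappa=0$ in \cite{DP1}. For $\nu=0$ they allow in \cite{DP2} square-integrable perturbations of a radial vortex or of a linear stratification. We know of no earlier global result for arbitrary bounded data, or for non-decaying, non-periodic perturbations of a linear stratification, even when both $\nu$ and $\kappa$ are positive. Nor do we know of one for $\kappa=0$ with a temperature that is neither decaying nor periodic.

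Several of our tools come from the case $\theta=0$, where global solutions for bounded data are due to Serfati \cite{Serfati} and Giga, Matsui, and Sawada \cite{GMS}. The identity \eqref{e:Split} is a form of Serfati's splitting of the Biot--Savart law (see also \cite{AKLN}). Cozzi and Kelliher \cite{CK} let the cutoff radius depend on the size of the solution and obtain global existence from an Osgood condition at infinity; we use both devices in Section~\ref{S:Existence}. Estimating the energy on large balls and interpolating with the vorticity is the method of Zelik \cite{Zelik}, refined by Gallay \cite{Gallay} and extended to growing velocities by Cobb and Koch \cite{CobbKoch}. For uniqueness we use Yudovich's argument \cite{Yud}, which is localized in \cite{CobbKoch}. When $\kappa=0$ we also measure the difference of temperatures in a negative norm, as is done in \cite{LLT}.

\bigskip

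Section~\ref{S:Comments} explains the role of the frame. Sections~\ref{S:BS} through \ref{S:Frames} are preparatory: they contain consequences of \eqref{e:Split}, local energy bounds, and estimates on smooth solutions in moving frames. Theorems~\ref{T:Existence}, \ref{T:Uniqueness}, and \ref{T:Bounded} are proved in Sections~\ref{S:Existence}, \ref{S:Uniqueness}, and \ref{S:Bounded}, respectively.

\section{Some comments on the choice of frame}\label{S:Comments}

\noindent A compactly supported divergence-free field has mean zero. Hence the weak formulation does not see a force that is constant in space, and it sees $u^0$ only up to an additive constant. We may and do assume that $(\vp*u^0)(0)=0$.

For the same reason, \eqref{e:Frame} takes solutions to solutions, the data being translated by $\xi(0)$. The inertial force $-\xi''$ is absorbed into the pressure. This is the familiar source of non-uniqueness for bounded solutions to the Navier--Stokes and Euler equations \cite{Kuk,Kel}, where it is removed by a condition on the pressure or the velocity at infinity. Since our velocities can grow, we fix the frame at the origin instead.

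Any solution can be normalized. Indeed, $\vp*u$ is locally bounded and uniformly Lipschitz in $x$, so we can solve $\xi'=(\vp*u)(t,\xi)$, $\xi(0)=0$, and apply \eqref{e:Frame}. The second assertion of Theorem~\ref{T:Uniqueness} therefore follows from the first.

We will use without comment that the quantities in Definition~\ref{D:Inc} are unaffected by changes of frame, and that $\osc_\rho f\le(1+\rho/r)\osc_rf$ for all $\rho,r>0$.

\section{The Biot--Savart law without decay}\label{S:BS}

\noindent By Newton's theorem, $k_\ell(x)=K(x)\big(1-\int_{B_{|x|}}\vp_\ell\big)$. So $k_\ell$ is supported in $B_{2\ell}$, with $|k_\ell(x)|\le C|x|^{-1}$ and $|\grad k_\ell(x)|\le C|x|^{-2}$. Moreover $k_\ell=\grad^\perp n_\ell$, where $n_\ell:=\Delta^{-1}(\delta_0-\vp_\ell)$ has compact support. If $\dv u=0$ then $\Delta u=\grad^\perp\omega$, so $k_\ell*\omega=n_\ell*\Delta u=u-\vp_\ell*u$. This is \eqref{e:Split}.

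\begin{lemma}\label{L:BS}
Let $u$ be divergence-free. For $\ell\ge1$, $p\in[4,\infty]$, and $R\ge e$, and with absolute constants,
\begin{align}
|u(0)|&\le C\ell\norm{\omega}_{L^p(B_{2\ell})}+C\ell^{-1}\norm{u}_{L^2(B_{2\ell})},\label{e:BS1}\\
|u(0)|&\le CR^{-2}\norm{\omega}_{L^\infty}+C\sqrt{\log R}\,\norm{\omega}_{L^2(B_{2R})}+CR^{-1}\norm{u}_{L^2(B_{2R})},\label{e:BS2}\\
|u(x)-u(0)|&\le C|x|\Big(\norm{\grad\vp_R*u}_{L^\infty}+\norm{\omega}_{L^\infty}\log\big(e+R/|x|\big)\Big).\label{e:BS3}
\end{align}
If $p<\infty$ then also
\begin{equation}\label{e:BS4}
\ell^{-2/p}\norm{\grad u}_{L^p(B_\ell)}\le Cp\norm{\omega}_{L^\infty}+C\osc_1u.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{e:BS1}, use \eqref{e:Split} with $\norm{k_\ell}_{L^{p'}}\le C\ell$ and $\norm{\vp_\ell}_{L^2}\le C/\ell$. For \eqref{e:BS2}, an inequality of Brezis--Gallouet type \cite{BG}, take $\ell=R$ and split the convolution with $k_R$ at $|x|=R^{-2}$. The bound \eqref{e:BS3} follows from $\norm{k_R(\cdot+x)-k_R}_{L^1}\le C|x|\log(e+R/|x|)$. Finally, on $B_\ell$ we have $u=\vp*u+(K-\vp*K)*(\omega\mathbf{1}_{B_{\ell+2}})$, and \eqref{e:BS4} follows from the Calder\'on--Zygmund inequality.
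\end{proof}

If $\norm{u}_a\le N$ then $|\grad\vp_L*u|\le CNL^{a-1}$ for $L\ge1$. So if also $(\vp*u)(0)=0$, then \eqref{e:Split} gives
\begin{equation}\label{e:Recover}
u=k_L*\omega-(\vp*k_L*\omega)(0)+O(NrL^{a-1})\quad\text{on }B_r,\ r\ge1.
\end{equation}
Letting $L\to\infty$, we see that the vorticity determines a normalized velocity. Since $\omega$ and $\theta$ are weakly continuous in time by their equations, a normalized solution has a weakly continuous representative, which we always use.

\section{Local energy bounds}\label{S:Energy}

\noindent Fix $a\in(0,1)$. For $R\ge1$ let $m_R(x):=(1+|x|^2/R^2)^{1/2}$, and define
\[
\av{h}_r:=r^{-1}\norm{h}_{L^2(B_r)},\qquad
\tn{h}_R^2:=\sum_{k\ge0}4^{-ak}\av{h}_{2^kR}^2\approx R^{-2}\int|h|^2m_R^{-2-2a}.
\]
Note that $\av{h}_r\le C(r/R)^a\tn{h}_R$ for $r\ge R$. In this section, $b$ is a divergence-free field on $[0,T]\times\R^2$ with
\begin{equation}\label{e:Drift}
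|b(t,x)|\le\Lambda(t)(R+|x|)
\end{equation}
for some bounded function $\Lambda$. We write $(b\otimes w):\grad f=b_jw_i\prt_jf_i$.

\begin{prop}\label{P:Vector}
Let $w\in L^2(0,T;H^1_{loc})$ be a divergence-free weak solution of
\[
\prt_tw+\dv(b\otimes w)-\nu\Delta w+\grad\pi=F+\dv G,\qquad w(0)=w^0,
\]
with $(\vp_R*w)(t,0)=0$. Assume that $\tn{w}_R\in L^\infty(0,T)$, $\tn{F}_R\in L^1(0,T)$, and $\tn{G}_R\in L^2(0,T)$, with $G=0$ if $\nu=0$. Then for almost every $t$,
\[
\tn{w(t)}_R^2+\nu\int_0^t\tn{\grad w}_R^2\le C\tn{w^0}_R^2+C\int_0^t\Big((1+\Lambda)\tn{w}_R^2+\tn{w}_R\tn{F}_R+\tn{G}_R^2\Big),
\]
where $C$ depends only on $a$ and $\nu$.
\end{prop}

\begin{proof}
Let $r=2^kR$ and $\QQ:=I-\PP=\grad\Delta^{-1}\dv$. If $f$ is supported in $B_{3r}$ and has mean zero, then
\begin{equation}\label{e:Q}
\norm{\PP f}_{L^2}\le\norm{f}_{L^2},\quad\norm{\grad\QQ f}_{L^2}=\norm{\dv f}_{L^2},\quad
|\grad^n\QQ f(x)|\le\frac{C_nr\norm{f}_{L^1}}{|x|^{3+n}}\ \text{ for }|x|\ge4r.
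\end{equation}
Also $\PP f=\grad^\perp\psi$ and $\QQ f=\grad q$, where the $n$-th derivatives of $\psi$ and $q$ are $O(|x|^{-2-n})$ at infinity. For smooth $f$ we test the equation with $\grad^\perp$ of a cutoff of $\psi$ at a large radius, and let the radius tend to infinity. The errors vanish, because $a<1$ makes $|w|$, $|F|$, $|G|$ integrable at infinity against $|x|^{-3}$ and $|b||w|$ integrable against $|x|^{-4}$. In the same way $\int w\cdot\QQ f=0$. We obtain
\begin{equation}\label{e:Tested}
\frac{d}{dt}\int w\cdot f=\int(b\otimes w-G):\grad\PP f+\int F\cdot\PP f-\nu\int\grad w:\grad f.
\end{equation}
On the right we may subtract any constant from $w$, since $\dv b=0$.

Set $c_r:=\int\vp_rw$, $v:=w-c_r$, and $E_r:=\int\vp_r|v|^2$. The field $f:=\vp_rv$ has mean zero, and $\dv f=v\cdot\grad\vp_r$. We may use this $f$ in \eqref{e:Tested}. Indeed, the right side of \eqref{e:Tested} is at most $A_1(t)\norm{f}_{L^2}+A_2(t)\norm{f}_{H^1}$ with $A_1\in L^1$ and $A_2\in L^2$. So we can take instead $\vp_\varepsilon*(\vp_rv_\varepsilon)$, where $v_\varepsilon$ is formed from $\vp_\varepsilon*w$ as $v$ is from $w$, and let $\varepsilon\to0$. The result is
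\[
\frac12E_r'+\nu\int\vp_r|\grad w|^2=\frac12\int|v|^2(b\cdot\grad\vp_r+\nu\Delta\vp_r)-\int(b\otimes v):\grad\QQ f+\int F\cdot\PP f-\int G:\grad\PP f.
\]

Let $[h]_r:=\sum_{j\ge1}2^{-j}\av{h}_{2^jr}$. We have $\norm{f}_{L^1}+r\norm{f}_{L^2}+r^2\norm{\dv f}_{L^2}\le C\av{v}_{2r}$. Splitting the plane into $B_{4r}$ and dyadic annuli and using \eqref{e:Q}, we find that for any matrix field $H$,
\[
\Big|\int F\cdot\PP f\Big|\le C\av{v}_{2r}[F]_r,\qquad
\Big|\int H:\grad\QQ f\Big|\le\frac Cr\av{v}_{2r}\sum_{j\ge1}4^{-j}\av{H}_{2^jr}.
\]
By \eqref{e:Drift}, $\av{b\otimes v}_{2^jr}\le C\Lambda2^jr\av{v}_{2^jr}$. The part $\int\vp_rG:\grad w$ of the last integral is absorbed into the dissipation by Young's inequality. Since $[v]_r\le C[w]_r$, we arrive at
\begin{equation}\label{e:Er}
E_r'+\nu\int\vp_r|\grad w|^2\le C(1+\Lambda)[w]_r^2+C[w]_r[F]_r+C[G]_r^2.
\end{equation}

We integrate \eqref{e:Er} in time, multiply by $4^{-ak}$, and sum over $k\ge0$. Because $a<1$, Young's inequality for sequences gives $\sum_k4^{-ak}[h]_{2^kR}^2\le C\tn{h}_R^2$, which takes care of the right side. For the left side, $|c_{2r}-c_r|\le CE_{2r}^{1/2}$ and $c_R=0$, so that $\av{w}_{2^kR}\le C\sum_{j\le k}E_{2^jR}^{1/2}$. Because $a>0$, Young's inequality now gives $\tn{w}_R^2\le C\sum_k4^{-ak}E_{2^kR}$.
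\end{proof}

\begin{lemma}\label{L:Scalar}
Let $\mu\ge0$, and let $h$ be a weak solution of $\prt_th+\dv(bh)-\mu\Delta h=g$, $h(0)=h^0$, that is bounded by a polynomial in $|x|$. If $\mu=0$, assume that $h$ is smooth. Then
\[
\tn{h(t)}_R+\Big(\mu\int_0^t\tn{\grad h}_R^2\Big)^{1/2}\le C\Big(\tn{h^0}_R+\int_0^t\tn{g}_R\Big),
\]
where $C$ depends only on $a$, $\mu T$, $\int_0^t\Lambda$, and the degree of the polynomial.
\end{lemma}

\begin{proof}
Assume that the right side is finite. Let $W:=R^{-2}m_R^{-2-2a}m_L^{-n}$, with $L\ge R$ and $n$ so large that $\int Wh^2<\infty$. Uniformly in $L$, $|b\cdot\grad W|\le C\Lambda W$ and $|\Delta W|\le CW$. Testing with $Wh$ gives
\[
\frac12\frac{d}{dt}\int Wh^2+\mu\int W|\grad h|^2\le C(\Lambda+\mu)\int Wh^2+\int W|g||h|.
\]
(When $\mu>0$, mollifying in space first shows that $h\in L^2(0,T;H^1_{loc})$, which justifies this.) Apply Gronwall's inequality and let $L\to\infty$.
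\end{proof}

\section{Bounds in moving frames}\label{S:Frames}

\noindent In this section and the next we fix $T>0$, $a\in(\alpha,1)$, and exponents as in (V) or (D). We let $(u,\theta)$ be a smooth, spatially periodic solution on $[0,T')$, $T'\le T$, whose data satisfy
\begin{equation}\label{e:A}
\norm{u^0}_\alpha+\norm{\theta^0}_\gamma+\norm{\theta^0}_{\alpha,h}\le A,\qquad\text{and }\norm{\omega^0}_{L^\infty}\le A\text{ if }\nu=0.
\end{equation}
Unless we say otherwise, constants depend only on $\nu,\kappa,\alpha,\gamma,a,A$, and $T$. They never depend on the period.

\begin{definition}\label{D:Confining}
A radius $R\ge1$ is \emph{confining} at time $t$ if $\int_0^t\osc_Ru(s)\,ds\le R$. An \emph{$R$-frame} is a change of frame along a solution of $\xi'=(\vp_R*u)(s,\xi)$, and a \emph{particle frame} is one along a solution of $\xi'=u(s,\xi)$.
\end{definition}

Every point of space-time is the origin of a frame of each kind. We keep the names $u,\theta,u^0,\theta^0$ for the transformed fields. In an $R$-frame $(\vp_R*u)(s,0)=0$, and in a particle frame $u(s,0)=0$. In both, $|u(s,x)|\le\osc_{2R+|x|}u(s)$. So if $R$ is confining at time $t$, then
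\begin{equation}\label{e:Lambda}
|u(s,x)|\le\Lambda(s)(R+|x|),\qquad\Lambda(s):=\frac3R\osc_Ru(s),\qquad\int_0^t\Lambda\le3.
\end{equation}

Each frame has its own background stratification. We set $\Theta(x_2):=(\vp*\theta^0)(0,x_2)$ and $\vartheta:=\theta-\Theta$. By \eqref{e:A},
\begin{equation}\label{e:Background}
|\Theta'|+|\Theta''|\le C,\qquad|\vartheta(0,x)|\le C(1+|x_1|)^\alpha.
\end{equation}
Since $\Theta e_2$ is a gradient, we may replace $\theta$ by $\vartheta$ in the first equation of \eqref{e:B}.

\begin{prop}\label{P:Frame}
Let $R$ be confining at time $t$, and let $s\le t$. In every $R$-frame and every particle frame,
\begin{equation}\label{e:Contrast}
|\theta(s,x)-\theta^0(0)|\le C(R+|x|)^\gamma.
\end{equation}
In every $R$-frame,
\begin{equation}\label{e:LocalEnergy}
\tn{u(s)}_R^2+\tn{\vartheta(s)}_R^2+\int_0^t\big(\nu\tn{\grad u}_R^2+\kappa\tn{\grad\vartheta}_R^2\big)\le CR^{2\alpha}.
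\end{equation}
Consequently $\norm{\theta(s)}_\gamma\le CR^\gamma$, $\norm{\grad\vp_R*u(s)}_{L^\infty}\le C$, and, for all $r\ge1$,
\begin{equation}\label{e:Osc}
\osc_ru(s)\le2\norm{u(s)-\vp_R*u(s)}_{L^\infty}+C(R+r)^a.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:Lambda}, for large $C$ the function $C\exp\big(C\int_0^s(1+\Lambda)\big)(R^2+|x|^2)^{\gamma/2}$ is a supersolution of the temperature equation that dominates $|\theta^0-\theta^0(0)|$ at time zero. The comparison principle gives \eqref{e:Contrast}.

In an $R$-frame, $\prt_t\vartheta+u\cdot\grad\vartheta-\kappa\Delta\vartheta=-u_2\Theta'+\kappa\Theta''$. Since $a>\alpha$, both $\tn{u(0)}_R$ and $\tn{\vartheta(0)}_R$ are at most $CR^\alpha$. Lemma~\ref{L:Scalar} and \eqref{e:Background} give
\[
\tn{\vartheta(s)}_R+\Big(\kappa\int_0^s\tn{\grad\vartheta}_R^2\Big)^{1/2}\le CR^\alpha+C\int_0^s\tn{u}_R.
\]
We insert this into Proposition~\ref{P:Vector}, with $w=b=u$, $F=\vartheta e_2$, and $G=0$. Gronwall's inequality then gives \eqref{e:LocalEnergy}.

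The bounds on $\theta$ and $\grad\vp_R*u$ follow by placing the origin of the frame at an arbitrary point at time $s$. In the same way, \eqref{e:LocalEnergy} shows that for $\rho\ge R$, the root mean square of $u(s)-(\vp_R*u)(s,x)$ over the ball of radius $\rho$ about $x$ is at most $CR^\alpha(\rho/R)^a\le C\rho^a$. Let $|x-y|\le r$. The ball of radius $R+r$ about $x$ lies in the ball of twice that radius about $y$. Averaging over the smaller ball gives $|(\vp_R*u)(s,x)-(\vp_R*u)(s,y)|\le C(R+r)^a$, and \eqref{e:Osc} follows.
\end{proof}

\begin{prop}\label{P:Smoothing}
Let $R$ be confining at time $t$, and let $\norm{u(s)}_a\le N$ for $s\le t$, where $N\ge1$. Then
\begin{equation}\label{e:Smoothing}
\norm{\grad u(t)}_{L^\infty}\le\frac{C(R,N)}{\sqrt t}\ \text{ if }\nu>0,\qquad
\norm{\grad\theta(t)}_{L^\infty}\le\frac{C(R,N)}{\sqrt t}\ \text{ if }\kappa>0.
\end{equation}
If $\nu>0$ and $R=1$, then also $\osc_1u(t)\le C(1+N^2\sqrt t)$, with $C$ independent of $N$.
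\end{prop}

\begin{proof}
We work in an $R$-frame, where $|u(s,x)|\le N(2R+|x|)^a$. Suppose that $\nu>0$, and let $O_\tau$ be the kernel of $\PP e^{\nu\tau\Delta}$. It satisfies the standard bounds $|\grad^nO_\tau(z)|\le C(\sqrt\tau+|z|)^{-2-n}$; see \cite[Chapter 11]{LR}. By \eqref{e:Contrast} and \eqref{e:Background}, $|\vartheta|\le CR$ on $B_{2R}$. Using \eqref{e:LocalEnergy} on the dyadic annuli outside of this ball, we get
\begin{equation}\label{e:Buoyancy}
\int|\grad O_\tau(y-z)||\vartheta(s,z)|\,dz\le C(R)\tau^{-1/2}\qquad\text{for }|y|\le1,\ \tau\le T,\ s\le t.
\end{equation}
Forces that are constant in space do not affect $\grad u$, so Duhamel's formula reads
\begin{equation}\label{e:Duhamel}
\grad u(t)=\grad e^{\nu t\Delta}u^0+\int_0^t\grad O_{t-s}*(\vartheta e_2-u\cdot\grad u)(s)\,ds.
\end{equation}
We evaluate this at the origin of the frame, which is an arbitrary point, and obtain
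\[
\norm{\grad u(t)}_{L^\infty}\le Ct^{-1/2}+C(R,N)\int_0^t(t-s)^{-1/2}\big(1+\norm{\grad u(s)}_{L^\infty}\big)\,ds.
\]
The same inequality holds at earlier times, and the singular form of Gronwall's inequality gives the first bound in \eqref{e:Smoothing}. The second follows in the same way from $\grad\theta(t)=\grad e^{\kappa t\Delta}\theta^0-\int_0^t\grad e^{\kappa(t-s)\Delta}(u\cdot\grad\theta)\,ds$.

Now let $R=1$ and $|y|\le1$. We integrate \eqref{e:Duhamel} along the segment from $0$ to $y$. The first term contributes at most $\osc_1u^0\le A$, and the buoyancy term at most $C\sqrt t$, by \eqref{e:Buoyancy}. Writing $u\cdot\grad u=\dv(u\otimes u)$ and integrating by parts, we bound the last term using
\[
\int|\grad O_\tau(y-z)-\grad O_\tau(-z)||u(s,z)|^2\,dz\le CN^2\Big(\tau^{-1/2}+\int_{|z|\ge2}|z|^{2a-4}\,dz\Big)\le CN^2\tau^{-1/2}.\qedhere
\]
\end{proof}

When $\nu>0$ we have not assumed that $\omega^0$ is bounded. The next lemma shows that the vorticity becomes bounded at once.

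\begin{lemma}\label{L:Short}
If $\nu>0$, there is a constant $t_0>0$ such that $\norm{u(t)}_a+\sqrt t\,\norm{\grad u(t)}_{L^\infty}\le C$ for all $t\le t_0$ with $t<T'$.
\end{lemma}

\begin{proof}
The function $N(t):=1+\sup_{s\le t}\norm{u(s)}_a$ is continuous. As long as $tN(t)\le1$, the radius $1$ is confining, and \eqref{e:Osc} and Proposition~\ref{P:Smoothing} give $N(t)\le C_0(1+\sqrt tN(t)^2)$. We may take $C_0\ge1+A$. Choose $t_0$ with $4C_0^2\sqrt{t_0}<1$. By continuity $N\le2C_0$ up to time $t_0$, and \eqref{e:Smoothing} applies.
\end{proof}

\section{Existence}\label{S:Existence}

\noindent The main estimate is Proposition~\ref{P:Speed}, which we prove after showing how it gives the theorem.

\begin{prop}\label{P:Speed}
There is a constant $C_1$ such that if $R\ge e^4$ is confining at time $t$, then
\begin{equation}\label{e:Speed}
\osc_ru(t)\le C_1(R\log R+r^a)\qquad\text{for all }r\ge1.
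\end{equation}
If $\nu=0$ then also $\norm{\omega(t)}_{L^\infty}\le CR^{2\gamma}\log R$.
\end{prop}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Existence}}]
\emph{Bounds for periodic solutions.} Let $(u,\theta)$ be as in Section~\ref{S:Frames}. Choose $R_1\ge e^4$ with $4C_1TR_1^a\le R_1$, and let $R(t)$ solve
\[
R'=2C_1R\log R,\qquad R(0)=R_1.
\]
It is finite for all time. Suppose that $R(s)$ is confining at time $s$ for every $s\le t$. Then for $r\ge R(t)$, \eqref{e:Speed} gives
\begin{equation}\label{e:Close}
\int_0^t\osc_ru(s)\,ds\le C_1\int_0^tR\log R\,ds+C_1Tr^a\le\frac12R(t)+\frac14r\le\frac34r.
\end{equation}
Taking $r=R(t)$, we conclude by continuity that $R(t)$ is confining at time $t$ for all $t<T'$. By \eqref{e:Close}, so is the fixed radius $R(T)$. Propositions~\ref{P:Speed}, \ref{P:Frame}, and \ref{P:Smoothing} now bound all the quantities listed in Theorem~\ref{T:Existence} on $(0,T')$, by constants independent of the period.

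The usual $H^m$ energy method produces from smooth periodic data a smooth solution on a maximal interval $[0,T^*)$, and if $T^*<\infty$ then $\int_0^{T^*}(\norm{\omega}_{L^\infty}+\norm{\grad\theta}_{L^\infty})\,dt=\infty$; see \cite{CN} and \cite[Chapter 3]{MB}. Our bounds make this integral finite. (If $\kappa=0$, use $\norm{\grad\theta(t)}_{L^\infty}\le\norm{\grad\theta^0}_{L^\infty}\exp\int_0^t\norm{\grad u}_{L^\infty}$.) So periodic solutions are global.

\smallskip\noindent\emph{Approximation of the data.} Write $u^0=\grad^\perp\psi$ with $\psi(0)=0$, so that $|u^0|\le Cn^\alpha$ and $|\psi|\le Cn^{1+\alpha}$ on $B_n$. Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. The field
\[
\grad^\perp(\chi_n\psi)=\chi_nu^0+\psi\grad^\perp\chi_n
\]
is bounded by $Cn^\alpha$. Its increments over a distance $r\in[1,n]$ are at most $Cr^\alpha+Cn^{\alpha-1}r\le Cr^\alpha$, and its curl is $\chi_n\omega^0+O(n^{\alpha-1})$. We extend it with period $4n$ in each variable and convolve with $\vp_{1/n}$ to get $u^0_n$.

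Let $s_n$ be the $4n$-periodic function with $s_n(y)=y$ on $[-n,n]$ and $s_n(y)=2n-y$ on $[n,3n]$. We get $\theta^0_n$ by convolving $(\vp_{1/n}*\theta^0)(s_n(x_1),s_n(x_2))$ with $\vp_{1/n}$. As $s_n$ is $1$-Lipschitz, this preserves the bounds on both the full and the horizontal increments. Thus $(u_n^0,\theta_n^0)$ satisfies \eqref{e:A} with $A$ independent of $n$, is uniformly locally bounded, and converges to $(u^0,\theta^0)$ in $L^2_{loc}$.

\smallskip\noindent\emph{Passage to the limit.} Let $(u_n,\theta_n)$ be the corresponding solutions, after normalization. On $[0,T]$ we have $|u_n(t,x)|\le C(1+|x|)^a$. So the path of the $R(T)$-frame that starts from the origin stays in a bounded set, independent of $n$. By \eqref{e:Contrast}, $\theta_n$ is then uniformly locally bounded. Also, $u_n$ is bounded in $L^2(0,T;H^1_{loc})$, by \eqref{e:LocalEnergy} if $\nu>0$ and by \eqref{e:BS4} if $\nu=0$.

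The vorticity equation bounds $\prt_t\omega_n$ in $L^\infty(0,T;H^{-3}_{loc})$. By the Aubin--Lions lemma, a subsequence of $\omega_n$ converges in $L^2(0,T;H^{-1}_{loc})$ for every $T$. Convolution with $k_L$ maps $H^{-1}_{loc}$ continuously into $L^2_{loc}$. So \eqref{e:Recover}, with $L$ large, shows that $u_n$ is Cauchy in $L^2(0,T;L^2_{loc})$. Along a further subsequence, $\theta_n$ converges weakly-$*$ in $L^\infty_{loc}$. This is enough to pass to the limit in the weak formulation, and the bounds pass to the limit by lower semicontinuity.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:Speed}}]
By \eqref{e:Osc}, it suffices for \eqref{e:Speed} to show that in every $R$-frame,
\begin{equation}\label{e:Goal}
|u(t,0)|\le CR\log R.
\end{equation}
From \eqref{e:LocalEnergy} we know that
\begin{equation}\label{e:L2}
\norm{u(t)}_{L^2(B_{2R})}\le CR^{1+\alpha}.
\end{equation}
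In any frame we write $h:=\theta-\theta^0(0)$, so that $\prt_t\omega+u\cdot\grad\omega-\nu\Delta\omega=\prt_1h$.

\smallskip\noindent\textbf{Case 1} ($\nu>0$). For $t\le t_0$, \eqref{e:Goal} follows from Lemma~\ref{L:Short}. For $t>t_0$, let
\[
p:=\log R\ge4,\qquad\Phi:=m_R^{-2p},\qquad I:=\int\Phi|\omega|^p.
\]
Then $|\grad\Phi|\le2p\Phi/(Rm_R)$ and $|\Delta\Phi|\le Cp^2\Phi/R^2$, and $|u\cdot\grad\Phi|\le4p\Lambda\Phi$ by \eqref{e:Lambda}. Testing the vorticity equation with $\Phi|\omega|^{p-2}\omega$ gives
\begin{multline*}
\frac{I'}{p}+\nu(p-1)\int\Phi|\omega|^{p-2}|\grad\omega|^2\\
\le C\Big(\Lambda+\frac{p}{R^2}\Big)I+\frac{2p}{R}\int\Phi|h||\omega|^{p-1}+(p-1)\int\Phi|h||\omega|^{p-2}|\grad\omega|.
\end{multline*}
Since $p\le R$, Young's and H\"older's inequalities give
\[
\frac{I'}{p}\le C(1+\Lambda)I+Cp\,I^{1-2/p}\Big(\int\Phi|h|^p\Big)^{2/p}.
\]
By \eqref{e:Contrast}, $|h|\le CR^\gamma m_R$. Also $\int m_R^{-p}\le\pi R^2$ and $R^{1/p}=e$. Hence $y:=I^{2/p}$ satisfies
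\[
y'\le C(1+\Lambda)y+CR^{2\gamma}\log R,
\]
and $y(t_0)\le C$ by Lemma~\ref{L:Short}. As $\Phi^{1/p}\ge1/5$ on $B_{2R}$, we conclude that
\[
\norm{\omega(t)}_{L^p(B_{2R})}\le CR^\gamma\sqrt{\log R}.
\]
We use this and \eqref{e:L2} in \eqref{e:BS1}, with $\ell=R^{(1+\alpha-\gamma)/2}\in[1,R]$. The result is $|u(t,0)|\le CR^{(1+\alpha+\gamma)/2}\sqrt{\log R}$, which gives \eqref{e:Goal} because $\alpha+\gamma\le1$.

\smallskip\noindent\textbf{Case 2} ($\nu=0$). We first bound $\Omega:=1+\sup_{s\le t}\norm{\omega(s)}_{L^\infty}$, working in a particle frame. By \eqref{e:BS3} and Proposition~\ref{P:Frame}, up to time $t$,
\[
|u(x)|\le C\Omega|x|\log(e+R/|x|),\qquad|h(x)|\le C(R+|x|)^\gamma.
\]
For $s\le t$ and $0<\tau\le\min(s,1)$, Duhamel's formula gives
\[
\grad\theta(s)=\grad e^{\kappa\tau\Delta}h(s-\tau)-\int_0^\tau\grad\dv e^{\kappa\lambda\Delta}(uh)(s-\lambda)\,d\lambda.
\]
At the origin, the first term is at most $CR^\gamma\tau^{-1/2}$ and the integrand is at most $C\Omega R^\gamma\lambda^{-1/2}\log(R/\lambda)$. The origin being an arbitrary point,
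\[
\norm{\grad\theta(s)}_{L^\infty}\le CR^\gamma\big(\tau^{-1/2}+\Omega\sqrt\tau\log(R/\tau)\big).
\]
Take $\tau=\min(s,\tau_0)$, where $\tau_0:=\delta R^{-2\gamma}(\log R)^{-2}$ and $\delta\in(0,1)$. The function $\sqrt\tau\log(R/\tau)$ increases on $(0,1]$, and $R^\gamma\sqrt{\tau_0}\log(R/\tau_0)\le C\sqrt\delta\log(e/\delta)$. Integrating the vorticity equation along particle paths,
\[
\Omega\le1+A+\int_0^t\norm{\grad\theta}_{L^\infty}\le C\delta^{-1/2}R^{2\gamma}\log R+C\sqrt\delta\log(e/\delta)\,\Omega.
\]
A small, fixed $\delta$ gives $\Omega\le CR^{2\gamma}\log R$, which is the second assertion of the proposition.

We return to an $R$-frame. If $\alpha+2\gamma\le1$, then \eqref{e:BS1} with $p=\infty$ and $\ell=R^{(1+\alpha-2\gamma)/2}\in[1,R]$ gives $|u(t,0)|\le CR^{(1+\alpha+2\gamma)/2}\log R$, and \eqref{e:Goal} follows.

If instead $\alpha=0$, we apply Lemma~\ref{L:Scalar} to $\prt_t\omega+u\cdot\grad\omega=\prt_1\vartheta$. The thermal dissipation in \eqref{e:LocalEnergy} gives
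\[
\tn{\omega(t)}_R\le C+C\int_0^t\tn{\grad\vartheta}_R\le C,
\]
so $\norm{\omega(t)}_{L^2(B_{2R})}\le CR$. Since $\Omega\le CR^2\log R$, \eqref{e:BS2} and \eqref{e:L2} yield $|u(t,0)|\le CR\sqrt{\log R}$.
\end{proof}

\section{Uniqueness}\label{S:Uniqueness}

\noindent Only one of the two solutions being compared needs the regularity supplied by Theorem~\ref{T:Existence}.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Uniqueness}}]
Let $(u,\theta)$ be the solution from Theorem~\ref{T:Existence}, and let $(\tilde u,\tilde\theta)$ be any normalized solution on $[0,T]$ with the same data. Constants may now depend on both solutions. Choose $0<a'<a<1$ such that $|u|+|\tilde u|\le C(1+|x|)^{a'}$, and write $\tn{\cdot}$ for $\tn{\cdot}_1$, formed with the exponent $a$. Set
\[
w:=\tilde u-u,\qquad\sigma:=\tilde\theta-\theta,\qquad W(t):=\esssup_{s\le t}\tn{w(s)}^2.
\]
Then $W$ is bounded, $(\vp*w)(t,0)=0$, and
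\begin{equation}\label{e:w}
\prt_tw+\dv(\tilde u\otimes w)-\nu\Delta w+\grad\pi=-w\cdot\grad u+\sigma e_2,\qquad w(0)=0.
\end{equation}
We claim that
\begin{equation}\label{e:sigma}
\sigma=\eta+\dv\zeta,\qquad\tn{\eta(t)}+\tn{\zeta(t)}\le CW(t)^{1/2},\qquad\zeta=0\text{ if }\kappa>0.
\end{equation}

If $\kappa>0$, then $\prt_t\sigma+\dv(\tilde u\sigma)-\kappa\Delta\sigma=-w\cdot\grad\theta$, where $\norm{\grad\theta(s)}_{L^\infty}\le Cs^{-1/2}$ and $\sigma$ grows at most linearly. Lemma~\ref{L:Scalar} gives \eqref{e:sigma} with $\eta=\sigma$.

If $\kappa=0$, then $\nu>0$ and $\grad u\in L^1(0,T;L^\infty)$. Fix $t$, and let $Y_s$ be the flow map of $u$ from time $t$ to time $s$. These maps preserve measure and are uniformly bi-Lipschitz, and $Y_s(0)$ is bounded, so $\tn{f\circ Y_s}\le C\tn{f}$. Split $\tilde\theta=\theta^\flat+\theta^\sharp$, with $\theta^\flat:=\vp*\tilde\theta$. Both $\grad\theta^\flat$ and $\theta^\sharp$ are bounded, and
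\[
\prt_t\sigma+\dv(u\sigma)=-\dv(w\tilde\theta)=-w\cdot\grad\theta^\flat-\dv(w\theta^\sharp).
\]
For $g\in C_c^\infty(\R^2)$, we test this equation with the Lipschitz function $g\circ Y_s^{-1}$ and change variables. We find that $\sigma(t)=\eta(t)+\dv\zeta(t)$, where
\[
\eta(t)=-\int_0^t(w\cdot\grad\theta^\flat)(s)\circ Y_s\,ds,\qquad
\zeta(t)=-\int_0^t(\grad Y_s)^{-1}\big((w\theta^\sharp)(s)\circ Y_s\big)\,ds.
\]
This proves \eqref{e:sigma}.

Next we bound $w\cdot\grad u$. If $\nu>0$ then $\tn{w\cdot\grad u}\le Cs^{-1/2}\tn{w}$ at time $s$. If $\nu=0$, then \eqref{e:BS4} and H\"older's inequality give, for $p\ge4$ and $r\ge1$,
\[
\av{w\cdot\grad u}_r\le Cp\,\av{w}_r^{1-2/p}\,r^{2a'/p}.
\]
We square and sum over $r=2^k$ with the weights $4^{-ak}$. Since $a'<a$, another application of H\"older's inequality gives $\tn{w\cdot\grad u}\le Cp\tn{w}^{1-2/p}$.

We now apply Proposition~\ref{P:Vector} to \eqref{e:w}, with $R=1$, $b=\tilde u$, $F=-w\cdot\grad u+\eta e_2$, and $G=\zeta\otimes e_2$. Because $W$ is bounded, in all cases
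\[
W(t)\le Cp\int_0^ts^{-1/2}W(s)^{1-1/p}\,ds,
\]
with $C$ independent of $p\ge4$. If $W$ vanishes up to a time $t_*\ge0$, this implies that $W(t)\le\big(2C(\sqrt t-\sqrt{t_*})\big)^p$ for $t>t_*$. Letting $p\to\infty$, we see that $W$ vanishes as long as $2C(\sqrt t-\sqrt{t_*})<1$. After finitely many such steps we have $w=0$ on $[0,T]$, and then $\sigma=0$ by \eqref{e:sigma}.
\end{proof}

\section{When the velocity stays bounded}\label{S:Bounded}

\noindent At large scales, both the transport and the diffusion terms are negligible compared with the buoyancy. We show this one dyadic scale at a time.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Bounded}}]
We may take $\alpha=\gamma=0$ and $a=1/4$ in Theorem~\ref{T:Existence}. Thus $\theta$ and $\norm{u}_{1/4}$ are bounded up to time $t$. Let $\xi(s,y)$ be the flow of the Lipschitz field $\vp*u$, with $\xi(0,y)=y$. In the frame moving along $\xi(\cdot,y)$ we have $|u(s,x)|\le C(1+|x|)^{1/4}$, uniformly in $y$.

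For $r\ge1$ and $i=1,2$, the field
\[
\Psi:=(\vp_r-\vp_{2r})e_i-\grad\prt_ig_r
\]
is smooth, even, divergence-free, and supported in $B_{4r}$, with $|\grad^n\Psi|\le C_nr^{-2-n}$. We have $\int u\cdot\Psi=((\vp_r-\vp_{2r})*u_i)(0)$, and $\Psi_2$ is the $i$-th component of $\grad^\perp\prt_1g_r$. Testing the temperature equation with $\Psi_2$ in the moving frame gives
\[
\int\theta(s)\Psi_2=b_r(y)\cdot e_i+O(r^{-3/4}).
\]
We then test the first equation of \eqref{e:B} with $\Psi$. The nonlinear and viscous terms are $O(r^{-1/2})$, so in the original frame,
\[
((\vp_r-\vp_{2r})*u)(t,\xi(t,y))=((\vp_r-\vp_{2r})*u^0)(y)+tb_r(y)+O(r^{-1/2}).
\]
Summing over $r=1,2,\dots,2^{k-1}$ and using that $u^0$ is bounded,
\[
((\vp-\vp_{2^k})*u)(t,\xi(t,y))=t\sum_{j<k}b_{2^j}(y)+O(1),
\]
uniformly in $y$ and $k$. We subtract the same identity at $y=0$ and let $k\to\infty$. Since $\grad\vp_{2^k}*u(t)\to0$ uniformly, we obtain
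\[
(\vp*u)(t,\xi(t,y))=tV(y)+O(1).
\]
The theorem follows, because $\xi(t,\cdot)$ is a bijection of $\R^2$ and $u(t)-\vp*u(t)$ is bounded.
\end{proof}

\appendix
\section{Two examples}\label{S:Examples}

\begin{proof}[Proof of Corollary~\ref{C:Examples}]
A function of $x_2$ alone contributes nothing to $b_r$ in \eqref{e:V}, because of the derivative $\prt_1$. In the first case we may therefore replace $\theta^0$ by a bounded function supported in a horizontal strip. The kernel defining $b_r$ is $O(r^{-2})$, and its support meets the strip in a set of area $O(r)$. So $\norm{b_r}_{L^\infty}\le C/r$, and $V$ is bounded.

In the second case $\prt_1\prt_2\theta^0=4\delta_0$, so the first component of $b_r$ is $-4g_r$. The series in \eqref{e:V} telescopes:
\[
V_1(y)=-4\big(\Delta^{-1}\vp(y)-\Delta^{-1}\vp(0)\big)=-\frac2\pi\log|y|+C\qquad\text{for }|y|\ge2.
\]
By Theorem~\ref{T:Bounded}, the normalized velocity is unbounded at every positive time. By Theorem~\ref{T:Uniqueness}, the same holds for every other solution.
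\end{proof}

\end{document}
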